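\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Autbar}{\overline{\mathrm{Aut}}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\tor}{\mathrm{tor}}

\title{Conjugacy separability for periodic automorphisms of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

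\begin{document}

\begin{abstract}
For a free group $F_n$ of any finite rank, we prove that every element of prime-power order in $\Out(F_n)$ or $\Aut(F_n)$ is determined up to conjugacy by its images in the finite quotients of that group. When $n\le 5$, this holds for every element of finite order.
\end{abstract}

\maketitle

\section{Introduction}

One way to show that two elements of a group are not conjugate is to find a finite quotient in which their images are not conjugate. The automorphism groups of free groups are a natural test for this method. They are residually finite \cite{Gro74}. The method always succeeds in $\Out(F_2)\cong\GL_2(\Z)$, whereas it can fail in $\GL_n(\Z)$ for every $n\ge3$ \cite{Ste72}. Whether it always succeeds in $\Out(F_n)$ or $\Aut(F_n)$ for $n\ge 3$ is an open problem.

An element $g$ of a group $\Gamma$ is \emph{conjugacy distinguished} if every $h\in\Gamma$ that is conjugate to $g$ in all finite quotients of $\Gamma$ is conjugate to $g$ in $\Gamma$. The group is \emph{conjugacy separable} if all its elements are conjugacy distinguished. A \emph{congruence quotient} of $\Out(F_n)$ is its image in $\Out(F_n/K)$, where $K$ is a characteristic subgroup of finite index. Congruence quotients of $\Aut(F_n)$ are defined in the same way.

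Throughout, $n\ge2$. We solve the problem above for a large class of torsion elements, using congruence quotients only.

\begin{theorem}\label{main1}
Every element of prime-power order in $\Out(F_n)$ or $\Aut(F_n)$ is conjugacy distinguished.
\end{theorem}

\begin{theorem}\label{main2}
Let $\varphi$ be an element of finite order $m$ in $\Out(F_n)$ or $\Aut(F_n)$. Suppose that $m$ has no divisor $pqr$ in which $p\neq q$ are primes and $r\notin\{1,2,3,4,6\}$. Then $\varphi$ is conjugacy distinguished. In particular, this holds if $m$ is a product of two primes, if $m<30$, or if $n\le5$.
\end{theorem}

Both statements follow from Theorem~\ref{thm: criterion}, which is a criterion in terms of an action on a graph. They do not settle the whole conjugacy separability problem. We prove nothing about elements of infinite order, and some finite orders remain open, the least being $30$; see Remark~\ref{rmk: open}.

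Since the torsion elements fall into finitely many conjugacy classes, one quotient is enough for each rank.

\begin{corollary}
For each $n$, there is a congruence quotient of $\Out(F_n)$ in which non-conjugate elements of prime-power order have non-conjugate images. If $n\le 5$, it can be chosen to do this for all elements of finite order.
\end{corollary}
\begin{proof}
There are finitely many conjugacy classes of elements of finite order \cite{Cul84}. For each pair of the classes in question, Theorem~\ref{thm: criterion} and the proofs of Theorems~\ref{main1} and~\ref{main2} give a characteristic subgroup $K$ whose congruence quotient separates them. Intersect these subgroups.
\end{proof}

The closest earlier result is due to Bridson and Piwek \cite{BP24}. They proved that free-by-(finite cyclic) groups, and free-by-cyclic groups with centre, are profinitely rigid within their respective classes. This determines the extension of $F_n$ defined by a periodic outer automorphism as an abstract group, but it does not determine the conjugacy class of the automorphism. Elements of prime order are conjugacy distinguished in residually finite good groups satisfying suitable finiteness conditions \cite{MZ16}, but $\Out(F_n)$ is not known to be good. For elements of infinite order, Liu \cite{Liu23} proved finiteness results for mapping classes, and Hughes and Kudlinska \cite{HK25} did so for irreducible outer automorphisms. Xu \cite{Xu26} has since proved that lattices in $\mathrm{PSL}_2(\mathbb{C})$, and so the groups of pseudo-Anosov mapping tori, are profinitely rigid among themselves.

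Here is an outline of the proof. A periodic outer automorphism is induced by an automorphism of a finite graph. Its conjugacy class is determined by the way the fixed subgraphs of its powers are nested, by their Euler characteristics, and by certain rotation numbers. The first two pieces of data can be read from the profinite completion, in essentially the way found in \cite{BP24}. The rotation numbers cannot, because an automorphism of $\widehat{F_n}$ may multiply them by units $\lambda\in\Zh^\times$. This resembles the failure of the fundamental group to classify lens spaces, and the remedy is again Reidemeister torsion. A limit of automorphisms of $F_n$ has trivial torsion, while a unit $\lambda$ contributes the factor $(\tau^\lambda-1)/(\tau-1)$. Other fixed subgraphs might cancel this factor. The main step is to show that, in a suitable characteristic $p$, their contributions are more $p$-divisible than this one, which forces $\lambda=\pm1$.

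Several ingredients are classical. Lustig and Moriah \cite{LM93} used the torsion of a Fox Jacobian to obstruct Nielsen equivalence. Torsion invariants filtered by isotropy are standard in transformation groups \cite{Rot78}. Lemma~\ref{lem: Franz} plays the part of the independence lemma of Franz \cite{Fra35}.

The following example shows that the last step cannot be omitted. It is an analogue for graphs of Hempel's periodic mapping classes \cite{Hem14}.

\begin{theorem}\label{main3}
There is an element $\varphi\in\Out(F_6)$ of order $10$ such that $\varphi$ and $\varphi^3$ are conjugate in $\Out(\widehat{F_6})$, but are not conjugate in some congruence quotient of $\Out(F_6)$.
\end{theorem}

The proof is given in Section~\ref{sec: examples}.

\section{Preliminaries}

\subsection{The congruence topology}
We write $F=F_n$, and we use \cite{RZ10} for basic facts on profinite groups. Let $K_N$ be the intersection of all subgroups of $F$ of index at most $N$. Then $\Aut(\Fh)=\varprojlim\Aut(F/K_N)$ is a profinite group. Let $\Autbar(F)$ denote the closure of $\Aut(F)$ in it. The group $\Fh$ has trivial centre, and the map $\Out(F)\to\Out(\Fh)$ is injective \cite{Gro74}.

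\begin{lemma}\label{lem: compactness}
If $\varphi,\psi\in\Out(F)$ are conjugate in every congruence quotient, then some $\theta\in\Autbar(F)$ conjugates $\varphi$ to $\psi$ in $\Out(\Fh)$. The same holds with $\Aut$ in place of $\Out$. In both cases, $\varphi$ and $\psi$ have the same order.
\end{lemma}
\begin{proof}
Choose representatives $\varphi_0,\psi_0\in\Aut(F)$. Consider the pairs $(\theta,u)\in\Autbar(F)\times\Fh$ such that $\theta\varphi_0\theta^{-1}$ and $\mathrm{inn}(u)\psi_0$ agree on $F/K_N$. As $N$ grows, they form a decreasing sequence of non-empty compact sets, which has a common point. For $\Aut$, keep $u=1$. The claim on orders follows from injectivity.
\end{proof}

\subsection{Profinite trees}
All graphs are oriented, and all actions preserve the orientation. An edge $\sigma$ runs from $o(\sigma)$ to $t(\sigma)$. The profinite graphs that occur below have closed edge sets. For such a graph $\mathcal T$, let $C_0(\mathcal T)$ and $C_1(\mathcal T)$ be the free profinite $\Zh$-modules on its vertices and edges. It is a \emph{profinite tree} if the sequence
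\[
0\longrightarrow C_1(\mathcal T)\xrightarrow{\ \partial\ }C_0(\mathcal T)\longrightarrow\Zh\longrightarrow0
\]
is exact. In that case its image in any finite graph is connected. Moreover, a continuous $\Zh$-valued function on its vertices that takes equal values at the two ends of each edge is constant.

Let $X$ be a finite connected graph with $\pi_1(X)=F$, and let $T$ be its universal cover. Then $\Th=\varprojlim T/K_N$ is a profinite tree, on which $\Fh$ acts freely with quotient $X$.

\begin{theorem}[{\cite{ZM88}; see \cite[Section 4.1]{Rib17}}]\label{thm: fixed}
If a finite group $L$ acts on a profinite tree $\mathcal T$, then the fixed subgraph $\mathcal T^L$ is a non-empty profinite tree.
\end{theorem}

\subsection{Reidemeister torsion}\label{sec: torsion}
Fix a prime $p$, and let $\Lambda=\Fp[[\Zh]]$. We write $\tau^x\in\Lambda$ for the group element $x\in\Zh$. The element $\tau-1$ generates the augmentation ideal and is not a zero divisor. So for each $\lambda\in\Zh$ there is a unique $u_\lambda\in\Lambda$ with
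\[
(\tau-1)u_\lambda=\tau^\lambda-1 .
\]

A \emph{based complex} is a complex $D_1\to D_0$ of finitely generated free $\Lambda$-modules with chosen bases. A chain homotopy equivalence $G$ between based complexes has a \emph{torsion} $\tor(G)\in\Lambda^\times/\{\pm1\}$, the determinant of its Whitehead torsion. We use the following standard properties \cite{Coh73}.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} Torsion is invariant under chain homotopy and multiplicative under composition. If $G$ is an isomorphism, then $\tor(G)=\det G_1/\det G_0$.
\item\label{T2} Suppose that $G$ preserves finite filtrations by subcomplexes spanned by basis elements, and induces chain homotopy equivalences on the successive quotients. Then $\tor(G)$ is the product of their torsions.
\end{enumerate}

A function $w$ from the edges of a finite graph $X$ to $\Zh$ defines a based complex $D(X,w)$. Its basis is the set of cells of $X$, and
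\[
\partial\sigma=\tau^{w(\sigma)}t(\sigma)-o(\sigma).
\]
\begin{enumerate}[label=(T\arabic*),leftmargin=*,start=3]
\item\label{T3} If $X$ is connected, then collapsing a maximal tree gives a chain homotopy equivalence from $D(X,w)$ to the complex of a rose. The weight of a petal is the signed sum of $w$ along the corresponding loop. This equivalence has torsion in $\pm\tau^{\Zh}$. Both it and a homotopy inverse send each vertex to a vertex multiplied by an element of $\tau^{\Zh}$.
\end{enumerate}

\section{Cyclic actions on graphs}

\subsection{Strata}
Let $C$ be a cyclic group of order $m$ with a chosen generator. A \emph{$C$-graph} is a finite connected graph with an action of $C$.

\begin{theorem}[\cite{Zim81,Cul84,Khr85}]\label{thm: realization}
If $\varphi\in\Out(F)$ has order $m$, then there is a $C$-graph $X$ with $\pi_1(X)=F$ on which the generator of $C$ induces $\varphi$. For $\varphi\in\Aut(F)$ of order $m$, the same holds with a base vertex fixed by $C$.
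\end{theorem}

\begin{definition}
A \emph{stratum} of a $C$-graph $X$ is a pair $(H,Z)$, where $H\le C$ and $Z$ is a component of the fixed subgraph $X^H$. We usually denote it by $Z$, and write $H=H_Z$. A stratum $W$ \emph{lies above} $Z$ if $H_W\supsetneq H_Z$ and $W\subseteq Z$. We associate the following objects with $Z$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $Y_Z\subseteq Z$ is the union of the strata lying above $Z$.
\item $S_Z\le C$ is the setwise stabilizer of $Z$.
\item $P_Z\le S_Z$ is generated by $H_Z$ and the setwise stabilizers of the components of $Y_Z$. We put $A_Z=S_Z/P_Z$.
\item $Z^\flat$ is obtained from $Z/P_Z$ by collapsing each component of $Y_Z/P_Z$ to its own vertex.
\end{enumerate}
\end{definition}

Every cell of $Z\setminus Y_Z$ has stabilizer exactly $H_Z$. It follows that $A_Z$ acts freely on the connected graph $Z^\flat$.

List the strata so that $|H_Z|$ is non-increasing. We will use the following observation twice:
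\begin{equation}\label{eq: order}
Z\cap(\text{union of the strata listed before }Z)=Y_Z .
\end{equation}
Indeed, every stratum above $Z$ is listed earlier. An earlier stratum $W$ either has $H_W=H_Z$ and is disjoint from $Z$, or meets $Z$ only in cells fixed by $H_WH_Z\supsetneq H_Z$.

\subsection{Rotation numbers}
We call $Z$ \emph{circular} if $\chi(Z^\flat)=0$. In that case $Z^\flat$ contains exactly one embedded circle $c$, which we orient. The group $A=A_Z$ acts freely on $c$, so it preserves this orientation.

Given $a\in A$, choose a vertex $v$ of $Z^\flat$ and a $1$-chain $\omega$ with $\partial\omega=av-v$. Then $\sum_{b\in A}b\omega$ is a cycle, say $k\cdot c$. Put
\[
\rot_Z(a)=k \pmod{|A|}.
\]
Adding a cycle to $\omega$ changes $k$ by a multiple of $|A|$. Changing $v$ adds a chain of the form $a\pi-\pi$ to $\omega$, which does not change $k$. So $\rot_Z:A\to\Z/|A|$ is a well-defined homomorphism, and it can also be computed with $\Zh$-coefficients. Reversing the orientation of $c$ changes its sign.

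\subsection{Classification}
The argument of this subsection uses equivariant edge slides, as in the work of Krsti\'c \cite{Krs89}.

\begin{lemma}\label{lem: extension}
Let $Z$ and $Z'$ be strata of two $C$-graphs, with the same groups $H$ and $S$ and with $\chi(Z)=\chi(Z')$. Let $f:Y_Z\to Y_{Z'}$ be an $S$-equivariant map that is a homotopy equivalence. Then $P_Z=P_{Z'}$, and $Z$ is circular if and only if $Z'$ is. If they are circular, assume also that $\rot_{Z'}=\pm\rot_Z$. Then $f$ extends to an $S$-equivariant map $Z\to Z'$ that is a homotopy equivalence.
\end{lemma}
\begin{proof}
Write $Y=Y_Z$ and $Y'=Y_{Z'}$. Since $f$ is an equivariant bijection on components, $P_Z=P_{Z'}$. Let $Q=S/H$ and $Q^0=P_Z/H$, written additively. The group $Q$ acts freely outside $Y$ and $Y'$. If $Y$ and $Y'$ are empty, replace each by one orbit of vertices, and let $f$ be an equivariant bijection between them. This changes neither $Q^0$ nor the graphs $Z^\flat$ and $Z'^\flat$.

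We modify $Z$ by two kinds of moves. The first collapses a free orbit of edges having one end outside $Y$ and the other end in a different vertex orbit. The second slides one end of a free orbit of edges along a path that avoids this orbit. Both are equivariant homotopy equivalences relative to $Y$, so they preserve $\pm\rot_Z$.

Let $Y_1,\dots,Y_k$ represent the orbits of components of $Y$. Let $Q_i$ be the stabilizer of $Y_i$, and choose $y_i\in Y_i$. By collapses we remove all vertices outside $Y$. We then slide along a maximal tree of the quotient graph. The result is $Y$ together with free orbits of edges
\[
a_i\ \text{ from } y_1 \text{ to } q_iy_i\quad(2\le i\le k),\qquad e_j\ \text{ from } y_1\text{ to } t_jy_1\quad(1\le j\le b),
\]
where $q_i,t_j\in Q$. Since $Z$ is connected, $Q$ is generated by $Q^0=\sum Q_i$ and the $t_j$. Also
\[
\chi(Z)-\chi(Y)=-|Q|(k-1+b),\qquad \chi(Z^\flat)=|Q:Q^0|\,(1-b).
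\]

Sliding the terminal end of $a_i$ inside $Y$ changes $q_i$ by any element of $Q_i$. Sliding its initial end changes $q_i$ by any element of the subgroup generated by the $t_j$ and the $Q_l$ with $l\ne i$. So we can arrange that every $q_i=0$. In the same way, we can add to $t_j$ any element of $Q^0$ or any $\pm t_l$ with $l\ne j$. We can also replace $t_j$ by $-t_j$, by reversing $e_j$.

If $b\ge2$, the Euclidean algorithm shows that these operations act transitively on the generating $b$-tuples of the cyclic group $Q/Q^0$. If $b=0$, no parameter is left. The case $b=1$ is the circular case. There the translates of $e_1$ form the circle in $Z^\flat$, so $\rot_Z(t_1)=\pm1$. Hence $\rot_Z$ is an isomorphism, and $\pm\rot_Z$ determines $\pm t_1$ modulo $Q^0$.

Apply the same procedure to $Z'$, using the points $f(y_i)$. The integers $k$ and $b$ are the same as before, and by our hypothesis we can reach the same parameters $q_i$ and $t_j$. Then $f$ extends by the identity on the added edges. This extension is a homotopy equivalence by the gluing lemma.
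\end{proof}

\begin{definition}
A \emph{matching} between $C$-graphs $X$ and $X'$ is a $C$-equivariant bijection $Z\mapsto Z'$ between their strata. It is required to satisfy $H_{Z'}=H_Z$ and $\chi(Z')=\chi(Z)$, and to preserve the relation of lying above in both directions.
\end{definition}

\begin{proposition}\label{prop: classification}
Suppose that there is a matching between $X$ and $X'$ such that, whenever $Z$ is circular, $Z'$ is circular, $A_{Z'}=A_Z$ and $\rot_{Z'}=\pm\rot_Z$. Then there is a $C$-equivariant map $X\to X'$ that is a homotopy equivalence.

Suppose in addition that $X$ and $X'$ have fixed base vertices, and that the components of $X^C$ and $X'^C$ containing them are matched. Then the map can be chosen to preserve the base vertices.
\end{proposition}
\begin{proof}
We treat one $C$-orbit of strata at a time, with $|H_Z|$ non-increasing. Let $U\subseteq X$ and $U'\subseteq X'$ be the unions of the strata already treated. Assume that we have an equivariant map $f:U\to U'$ that sends each of these strata into its partner, and that $U^K\to U'^K$ is a homotopy equivalence for every $K\le C$.

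Let $(H,Z)$ be the next stratum. By \eqref{eq: order}, $Z\cap U=Y_Z$, which is a union of components of $U^H$. The map $f$ sends $Y_Z$ into $Y_{Z'}$, and sends the rest of $U^H$ into the other components of $X'^H$. So $f:Y_Z\to Y_{Z'}$ is a homotopy equivalence.

Extend $f$ over $Z$ by Lemma~\ref{lem: extension}, and then over the orbit of $Z$ by equivariance. The $K$-fixed set of $U\cup CZ$ is $U^K\cup CZ$ if $K\le H$, and is $U^K$ otherwise. The gluing lemma therefore preserves the inductive hypothesis. The last stratum is $(1,X)$, which completes the construction.

For the pointed statement, let $Z$ be the component of $X^C$ containing the base vertex. Then $Y_Z$ is empty, so in the proof of Lemma~\ref{lem: extension} we may take the base vertices as the auxiliary vertex orbits.
\end{proof}

\section{Aligning strata}\label{sec: aligning}

In this section, $\varphi,\psi\in\Out(F)$ have order $m$ and are realized by $C$-graphs $X$ and $X'$. We fix $\theta\in\Aut(\Fh)$ conjugating $\varphi$ to $\psi$ in $\Out(\Fh)$. We do not yet assume that $\theta\in\Autbar(F)$.

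Let $E$ be the group of all lifts of elements of $C$ to the universal cover $T$ of $X$. There is an exact sequence
\[
1\longrightarrow F\longrightarrow E\xrightarrow{\ d\ }C\longrightarrow1 .
\]
The group $\Eh$ acts on $\Th$. The stabilizer of a cell of $\Th$ is mapped by $d$ isomorphically onto the stabilizer of its image in $X$. Primes will denote the corresponding objects for $X'$.

Acting on $\Fh$ by conjugation identifies $\Eh$ with the preimage of $\langle\varphi\rangle$ in $\Aut(\Fh)$, and similarly for $\Eh'$. So conjugation by $\theta$ gives an isomorphism
\[
\Theta:\Eh\to\Eh'\qquad\text{with}\qquad \Theta|_{\Fh}=\theta,\quad d'\circ\Theta=d .
\]

\subsection{Finite subgroups}
Let $L\le\Eh$ be finite. By Theorem~\ref{thm: fixed}, the image of $\Th^L$ in $X$ is non-empty and connected. So it lies in a single stratum $(d(L),Z)$. We call $L$ a \emph{lift} of this stratum.

\begin{lemma}\label{lem: strata}
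The lifts of a stratum form one $\Fh$-conjugacy class. Consequently, $\Theta$ induces a $C$-equivariant bijection $Z\mapsto Z'$ between the strata of $X$ and $X'$, which preserves the groups $H_Z$ and the relation of lying above.
\end{lemma}
\begin{proof}
Let $(H,Z)$ be a stratum. For a vertex $v$ of $T$ over $Z$, let $L_v$ be the subgroup of its stabilizer that maps onto $H$. This is a lift of $Z$.

Every vertex of $\Th$ is an $\Fh$-translate of a vertex of $T$. So every lift of $Z$ is $\Fh$-conjugate to some $L_v$. Given two such vertices $v$ and $v_1$, join their images by a path in $Z$, and lift the path starting at $v$. The lifted path is fixed by $L_v$ and ends at an $F$-translate of $v_1$. Hence $L_v$ and $L_{v_1}$ are conjugate under $F$.

Under this correspondence, the action of $C$ on strata is conjugation by $\Eh$. Also, $W$ lies above $Z$ exactly when a lift of $W$ properly contains a lift of $Z$. Both structures are preserved by $\Theta$.
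\end{proof}

\subsection{A chain equivalence}
We say that a map between the chain groups of $\Th$ and $\Th'$ is \emph{stratified} if it has the following property for every finite $L\le\Eh$: it sends chains in $\Th^L$ to chains in $\Th'^{\,\Theta(L)}$. We use the same word for maps in the other direction, and for self-maps.

Every cell over a stratum $Z$ is fixed by some lift of $Z$. So a stratified map sends chains over $Z$ to chains over $Z'$.

\begin{proposition}\label{prop: chain}
There is a continuous $\Theta$-equivariant chain map $g:C_*(\Th)\to C_*(\Th')$ that sends vertices to vertices. It is a chain homotopy equivalence. The map $g$, a homotopy inverse, and both homotopies can be chosen equivariant and stratified.
\end{proposition}
\begin{proof}
Choose one vertex $v\in T$ in each $E$-orbit, and let $E_v$ be its finite stabilizer. By Theorem~\ref{thm: fixed}, we can choose a vertex $g_0(v)$ of $\Th'$ fixed by $\Theta(E_v)$. Extend $g_0$ equivariantly to all vertices of $\Th$. Since $\Th'$ is a profinite tree, we can then define $g_1=\partial^{-1}g_0\partial$.

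If $L$ fixes an edge $\sigma$, then $\Theta(L)$ fixes the images of both its ends. As $\Th'^{\,\Theta(L)}$ is a profinite tree, the chain $g_1(\sigma)$ lies in it. So $g$ is stratified.

Construct $g'$ in the same way from $\Theta^{-1}$, and put $h=\partial^{-1}(g'_0g_0-1)$. Then $\partial h=g_0'g_0-1$. The injectivity of $\partial$ gives $h\partial=g_1'g_1-1$. The map $h$ is equivariant, and it is stratified for the same reason as $g_1$. The homotopy for $gg'$ is constructed symmetrically.
\end{proof}

\begin{proposition}\label{prop: matching}
The bijection of Lemma~\ref{lem: strata} is a matching. If $Z$ is circular, then $Z'$ is circular and $P_{Z'}=P_Z$. In that case there is $\lambda_Z\in\Zh^\times$ such that the map induced by $g$ sends the circle $c\subseteq Z^\flat$ to $\lambda_Z\,c'$, and
\[
\rot_{Z'}=\lambda_Z\cdot\rot_Z .
\]
\end{proposition}
\begin{proof}
Take $\Fh$-coinvariants in Proposition~\ref{prop: chain}. We get a $C$-equivariant chain homotopy equivalence $C_*(X;\Zh)\to C_*(X';\Zh)$. It restricts to equivalences for $Z\to Z'$ and for $Y_Z\to Y_{Z'}$. In particular, $\chi(Z)=\chi(Z')$.

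Since vertices go to vertices, the isomorphism on $H_0(Y_Z;\Zh)$ comes from an $S_Z$-equivariant bijection between the components of $Y_Z$ and $Y_{Z'}$. Hence $P_Z=P_{Z'}$.

The complex $C_*(Z^\flat)$ is the quotient of $C_*(Z/P_Z)$ by the edges of $Y_Z/P_Z$ and their boundaries. All our maps and homotopies respect these subcomplexes. So they descend to an $A_Z$-equivariant chain homotopy equivalence
\[
g^\flat:C_*(Z^\flat;\Zh)\to C_*(Z'^\flat;\Zh).
\]
If $Z$ is circular, then so is $Z'$, and $g^\flat(c)=\lambda_Zc'$ for a unit $\lambda_Z$.

Finally, suppose that $\partial\omega=av-v$ and $\sum_b b\omega=kc$. Then $\partial g^\flat(\omega)=a\,g^\flat(v)-g^\flat(v)$ and $\sum_b b\,g^\flat(\omega)=k\lambda_Zc'$. This is the formula for $\rot_{Z'}$.
\end{proof}

\section{Periodic automorphisms}

\subsection{Distinguishing rotation numbers}
We keep the notation of Section~\ref{sec: aligning}. The next proposition is the only place where we use that $\theta$ is a limit of automorphisms of $F$.

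\begin{proposition}\label{prop: unit}
Suppose that $\theta\in\Autbar(F)$. Let $Z$ be a circular stratum such that $P_Z$ is a $p$-group, possibly trivial, for some prime $p$. Then $\lambda_Z=\pm1$.
\end{proposition}

The proof relies on three lemmas. We use the ring $\Lambda=\Fp[[\Zh]]$ of Subsection~\ref{sec: torsion}.

\begin{lemma}\label{lem: Jacobian}
Let $x_1,\dots,x_n$ and $x_1',\dots,x_n'$ be bases of $F$. Let $\eta':\Fh\to\Zh$ be a continuous homomorphism, and let $\theta\in\Autbar(F)$. Then the image in $\Lambda$, under $\eta'$, of the Fox Jacobian $\big(\partial\theta(x_i)/\partial x_j'\big)$ has determinant in $\pm\tau^{\Zh}$.
\end{lemma}
\begin{proof}
If $\theta\in\Aut(F)$, then the basis $(\theta(x_i))$ is obtained from $(x'_j)$ by Nielsen moves. Each move multiplies the determinant by an element of $\pm\tau^{\Zh}$. Fox derivatives extend continuously to $\Fh$, so the determinant depends continuously on $\theta$. The set $\pm\tau^{\Zh}$ is closed.
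\end{proof}

\begin{lemma}\label{lem: Smith}
Let a cyclic $p$-group $R$ act on based complexes $D$ and $D'$, permuting their bases freely. Let $G:D\to D'$ be a chain homotopy equivalence over $\Lambda[R]$, and let $G_R$ be the induced map on coinvariants. Then, as torsions over $\Lambda$,
\[
\tor(G)=\tor(G_R)^{|R|}.
\]
\end{lemma}
\begin{proof}
Let $\rho$ generate $R$, and put $x=\rho-1$. In characteristic $p$ we have $\Lambda[R]=\Lambda[x]/(x^{|R|})$. Replace each orbit $\{\rho^j\sigma\}$ in the bases by $\{x^j\sigma\}$. This change of basis is unitriangular.

The filtration by the powers of $x$ has $|R|$ successive quotients. On each of them, $G$ induces a copy of $G_R$. Now apply \ref{T2}.
\end{proof}

\begin{lemma}\label{lem: Franz}
Let $\lambda\in\Zh^\times$, and let $k\ge1$ be a power of $p$. Suppose that $u_\lambda^{\,k}=a\,\tau^x v^{pk}$, where $a\in\Fp^\times$, $x\in\Zh$ and $v\in\Lambda^\times$. Then $\lambda=\pm1$.
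\end{lemma}
\begin{proof}
The $k$-th power map of $\Lambda$ is the ring endomorphism induced by multiplication by $k$ on $\Zh$. It is injective, and its image is $\Fp[[k\Zh]]$. Since $(u_\lambda v^{-p})^k=a\tau^x$, we get $x=ky$ for some $y\in\Zh$, and
\[
u_\lambda=a\,\tau^yv^p .
\]

Let $\delta$ be the continuous derivation of $\Lambda$ with $\delta(\tau^z)=\bar z\,\tau^z$, where $\bar z$ is the residue of $z$ modulo $p$. It kills $p$-th powers, so $\delta u_\lambda=\bar y\,u_\lambda$. Apply $\delta$ to the identity $(\tau-1)u_\lambda=\tau^\lambda-1$, and multiply the result by $\tau-1$. This gives
\[
(\tau^\lambda-1)\big((1+\bar y)\tau-\bar y\big)=\bar\lambda\,(\tau^{\lambda+1}-\tau^\lambda).
\]
If $\lambda\ne\pm1$, then the exponents $\lambda+1$, $\lambda$, $1$ and $0$ are distinct. Distinct group elements are linearly independent in $\Lambda$. The coefficients of $\tau^1$ and $\tau^0$ then give $1+\bar y=0$ and $\bar y=0$, a contradiction.
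\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: unit}]
Write $H=H_Z$, $P=P_Z$, $Y=Y_Z$, $\lambda=\lambda_Z$ and $k=|P:H|$. We will compute one torsion in two ways.

\smallskip
\emph{Step 1: the twisted complexes.}
Choose an edge $e'$ of $Z'\setminus Y_{Z'}$ whose image in $Z'^\flat$ lies on the circle $c'$. Orient $c'$ along $e'$; this affects only the sign of $\lambda$. Let $w'$ be the indicator function of the orbit $Pe'$ on the edges of $X'$.

The pullback of $w'$ to $T'$ is the coboundary of an integer-valued function $\nu'$ on the vertices. Since $w'$ is $P$-invariant, there is a homomorphism $\eta':d'^{-1}(P)\to\Z$ with
\[
\nu'(\gamma v)=\nu'(v)+\eta'(\gamma).
\]
Both $\eta'$ and $\nu'$ extend continuously to the completions, with values in $\Zh$.

Put $\eta=\eta'\circ\Theta$ and $\nu=\nu'\circ g_0$. For an edge $\sigma$ of $X$ with a lift $\hat\sigma$ in $\Th$, put
\[
w(\sigma)=\nu(t(\hat\sigma))-\nu(o(\hat\sigma)).
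\]
This does not depend on the lift, and $w$ is $P$-invariant. Let $D=D(X,w)$ and $D'=D(X',w')$. The group $P$ acts on both by permuting the cells.

Consider the map $\hat\sigma\mapsto\tau^{\nu(o(\hat\sigma))}\sigma$, where $o(v)=v$ for a vertex $v$. It identifies $D$ with $\Lambda\otimes_{\Zh[[\Fh]]}C_*(\Th)$, where $\Fh$ acts on $\Lambda$ through $\eta$. There is a corresponding identification for $D'$. So $g$ induces a chain map $G:D\to D'$. Since $\nu=\nu'\circ g_0$, it sends vertices to vertices.

An element $\gamma\in\Eh$ with $d(\gamma)\in P$ acts, under this identification, as $\tau^{\eta(\gamma)}$ times the permutation $d(\gamma)$. The same holds for $D'$. By Proposition~\ref{prop: chain}, it follows that $G$ is a chain homotopy equivalence over $\Lambda[P]$. Moreover, $G$, its homotopy inverse, and the homotopies all respect the strata.

\smallskip
\emph{Step 2: the total torsion is trivial.}
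The complexes $C_*(\Th)$ and $C_*(\Th')$ are free resolutions of $\Zh$ over $\Zh[[\Fh]]$. So any two augmentation-preserving $\theta$-equivariant chain maps between them are homotopic.

Collapse maximal trees of $X$ and $X'$, obtaining bases $(x_i)$ and $(x_j')$ of $F$. One such chain map between the resulting resolutions sends the base vertex to the base vertex, and is given in degree one by the Fox Jacobian $(\partial\theta(x_i)/\partial x'_j)$. By \ref{T1}, \ref{T3} and Lemma~\ref{lem: Jacobian},
\begin{equation}\label{eq: total}
\tor(G)\in\pm\tau^{\Zh}.
\end{equation}

\smallskip
\emph{Step 3: the contributions of the other strata.}
Filter $X$ and $X'$ by adding one stratum at a time, with $|H_W|$ non-increasing. By \eqref{eq: order} and \ref{T2},
\begin{equation}\label{eq: product}
\tor(G)=\prod_W\tor(G_W),
\end{equation}
where $G_W$ is the map induced on the relative complex of the pair $(W,Y_W)$.

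Suppose first that $W'$ contains no edge of $Pe'$. Then $\nu'$ is constant on the fixed tree of every lift of $W'$. Since $g$ is stratified, $w$ vanishes on $W$, and $G_W$ is obtained by extension of scalars from an equivalence over $\Fp$. Therefore
\[
\tor(G_W)\in\Fp^\times .
\]
This case includes every stratum lying above $Z$, because the edges of $Pe'$ have stabilizer exactly $H$. In particular, $w$ vanishes on $Y$.

Suppose next that $W'$ contains an edge of $Pe'$. Then $H_W\le H$ and $Z'\subseteq W'$. So either $W=Z$, or $Z$ lies above $W$. In both cases $W$ is the component of $X^{H_W}$ containing $Z$, so it is $P$-invariant. The $p$-group $P/H_W$ freely permutes the cells of $W\setminus Y_W$ and of $W'\setminus Y_{W'}$.

By Lemma~\ref{lem: Smith}, $\tor(G_W)$ is then the $|P:H_W|$-th power of a unit. If $W\ne Z$, this exponent equals $k\,|H:H_W|$, which is divisible by $pk$.

\smallskip
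\emph{Step 4: the contribution of $Z$.}
By Lemma~\ref{lem: Smith}, $\tor(G_Z)$ is the $k$-th power of the torsion of the induced map on the relative complex of $(Z/P,Y/P)$.

The weights vanish on $Y$ and $Y_{Z'}$. So, as in the proof of Proposition~\ref{prop: matching}, $G$ descends to a chain homotopy equivalence
\[
G^\flat:D(Z^\flat,w)\to D(Z'^\flat,w').
\]
The relative complex of $(Z/P,Y/P)$ is the quotient of $D(Z^\flat,w)$ by the vertices that come from components of $Y/P$. The map $G^\flat$ sends these vertices bijectively to the corresponding vertices of $Z'^\flat$. So \ref{T2} gives $\tor(G_Z)=\tor(G^\flat)^k$.

The sum of $w'$ around $c'$ is $1$. The sum of $w$ around $c$ is the value of $w'$ on $g^\flat(c)=\lambda c'$, so it is $\lambda$. By \ref{T3}, collapsing maximal trees turns $G^\flat$ into a chain homotopy equivalence
\[
\big(\Lambda\xrightarrow{\ \tau^\lambda-1\ }\Lambda\big)\longrightarrow\big(\Lambda\xrightarrow{\ \tau-1\ }\Lambda\big),
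\]
which is multiplication by some $\tau^y$ in degree zero. Since $\tau-1$ is not a zero divisor, it is multiplication by $\tau^yu_\lambda$ in degree one. Hence
\[
\tor(G_Z)\in\pm\tau^{\Zh}\,u_\lambda^{\,k}.
\]

Substituting Steps 3 and 4 into \eqref{eq: total} and \eqref{eq: product}, we obtain $u_\lambda^{\,k}=a\,\tau^xv^{pk}$ for some $a\in\Fp^\times$, $x\in\Zh$ and $v\in\Lambda^\times$. Lemma~\ref{lem: Franz} now gives $\lambda=\pm1$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{thm: criterion}
Let $\varphi$ be an element of finite order in $\Out(F)$ or $\Aut(F)$, realized by a $C$-graph $X$. Suppose that every circular stratum $Z$ of $X$ satisfies at least one of the following conditions.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $P_Z$ is trivial or has prime-power order.
\item $|A_Z|\in\{1,2,3,4,6\}$.
\end{enumerate}
Then every element $\psi$ that is conjugate to $\varphi$ in all congruence quotients is conjugate to $\varphi$.
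\end{theorem}
\begin{proof}
We start with $\Out(F)$. By Lemma~\ref{lem: compactness}, $\psi$ has the same order as $\varphi$, and some $\theta\in\Autbar(F)$ conjugates $\varphi$ to $\psi$ in $\Out(\Fh)$. Realize $\psi$ by a $C$-graph $X'$.

Proposition~\ref{prop: matching} gives a matching between $X$ and $X'$, with $\rot_{Z'}=\lambda_Z\rot_Z$ for every circular stratum $Z$. In case (1), $\lambda_Z=\pm1$ by Proposition~\ref{prop: unit}. In case (2), every unit modulo $|A_Z|$ is $\pm1$. So $\rot_{Z'}=\pm\rot_Z$ in both cases.

By Proposition~\ref{prop: classification}, there is a $C$-equivariant homotopy equivalence $X\to X'$. The outer automorphism of $F$ that it induces conjugates $\varphi$ to $\psi$.

Now let $\varphi,\psi\in\Aut(F)$, and use pointed graphs. As $F$ is torsion-free, the outer classes have the same order as $\varphi$ and $\psi$, so Section~\ref{sec: aligning} applies. Viewed inside $\Aut(F)$, the group $E$ contains $\langle\varphi\rangle$ as the stabilizer of the base vertex of $T$, and similarly for $E'$ and $\langle\psi\rangle$.

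Lemma~\ref{lem: compactness} lets us choose $\theta$ with $\Theta(\varphi)=\psi$. Then the components of $X^C$ and $X'^C$ containing the base vertices are matched. The homotopy equivalence can therefore be chosen to preserve the base vertices, and it conjugates $\varphi$ to $\psi$ in $\Aut(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Every subgroup of $C$ is trivial or has prime-power order. So condition (1) of Theorem~\ref{thm: criterion} always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that a circular stratum $Z$ satisfies neither condition of Theorem~\ref{thm: criterion}. Then two distinct primes $p$ and $q$ divide $|P_Z|$, and $r=|A_Z|\notin\{1,2,3,4,6\}$. So $pqr$ divides $|S_Z|$, which divides $m$. This contradicts the hypothesis.

A number $pqr$ of this kind has at least three prime factors, counted with multiplicity, and is at least $30$. This gives the first two special cases.

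Finally, the kernel of $\Out(F_n)\to\GL_n(\Z)$ is torsion-free \cite{BT68}. For $n\le5$, an element of finite order in $\GL_n(\Z)$ has order at most $12$. This gives the third.
\end{proof}

\section{Further examples}\label{sec: examples}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $X$ consist of a pentagon with vertices $v_i$, five further vertices $v_i^*$, where $i\in\Z/5$, and an edge $e_j$ from $v_j$ to $v^*_j$ for each $j\in\Z/10$. The indices of the endpoints of $e_j$ are read modulo $5$. This graph has rank $6$. Let the generator of $C=\Z/10$ add $1$ to all indices. It induces an element $\varphi\in\Out(F_6)$, which has order $10$ already on homology.

The quotient graph of groups gives
\[
E=\big(\langle a\rangle\times\langle s\rangle\big)*\langle b\rangle,\qquad a^2=b^2=1,\qquad d(a)=d(b)=5,\quad d(s)=1 .
\]
Choose $\lambda\in\Zh^\times$ with $\lambda\equiv3\pmod{10}$. There is an automorphism of $\Eh$ that fixes $a$ and $b$ and sends $s$ to $s^\lambda$. It multiplies $d$ by $3$, so it preserves $\Fh=\ker d$. Its restriction to $\Fh$ conjugates the outer action of $s$ to that of $s^\lambda$. These outer actions are $\varphi$ and $\varphi^3$.

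Now realize $\varphi^3$ by the graph $X'=X$, with the generator of $C$ adding $3$ to all indices. In both graphs, the pentagon $Z$ is the only stratum with $|H_Z|=2$ and $\chi(Z)=0$. It is circular, with $Y_Z=\varnothing$, $|P_Z|=2$ and $|A_Z|=5$. The generator of $C$ has rotation number $\pm1$ in $X$ and $\pm3$ in $X'$.

Suppose that $\varphi$ and $\varphi^3$ were conjugate in every congruence quotient. Then Lemma~\ref{lem: compactness} and Propositions~\ref{prop: matching} and~\ref{prop: unit} would give $3\equiv\pm1\pmod5$, which is false.
\end{proof}

\begin{remark}\label{rmk: open}
Here is a case that Theorem~\ref{thm: criterion} leaves open. Let $X$ have vertex set $\Z/5$, with an edge from $j$ to $j+1$ for each $j\in\Z/30$. Adding $1$ to all indices defines an element $\varphi\in\Out(F_{26})$ of order $30$. The stratum $Z=(1,X)$ is circular, with $|P_Z|=6$ and $|A_Z|=5$.

The elements $\varphi$ and $\varphi^7$ are not conjugate. Indeed, for $\theta\in\Aut(F)$ the map $g$ of Proposition~\ref{prop: chain} and its homotopy inverse can be defined over $\Z$, so $\lambda_Z=\pm1$, whereas $7\not\equiv\pm1\pmod5$. Lemma~\ref{lem: Smith} does not apply to $P_Z$ in any characteristic, and we do not know whether some finite quotient separates these two elements.
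\end{remark}

\end{document}
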